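# Gravitomagnetism outside infinite cylinders of arbitrary cross-section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa, Natário and Santos showed that the Lewis metrics of the Weyl class, which describe the field of rotating circular cylinders, have a canonical form in which the rotation appears only through a closed gravitomagnetic potential 1-form. We prove that this does not depend on axial symmetry. Consider any stationary vacuum exterior that is invariant under translations and reflection along an axis and is spatially complete, with no fall-off conditions imposed. If its mass per unit length satisfies $\lambda\le1/4$, or if light cannot circle the source in arbitrarily short time, then its gravitomagnetic field vanishes identically. For nonzero Komar mass we obtain the general metric explicitly: it is the canonical form deformed by a sequence of multipoles. The Sagnac delay is the same on all loops around the source, whatever the shape of either. The bound $1/4$ is sharp. Above it we construct complete exteriors that are not locally static, unlike every metric of the Weyl class. On both sides of the bound there are examples with sources obeying the dominant energy condition.

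## 1. Introduction

The stationary vacuum field of an infinite circular cylinder is a Lewis metric [1]. Costa, Natário and Santos [2,3] found that, for the Weyl class, a rigid rotation of coordinates brings it to the canonical form

$$ds^2=-\frac{r^{4\lambda}}{\alpha}\left(dt-\mathcal A_\phi d\phi\right)^2+r^{4\lambda(2\lambda-1)}(dr^2+dz^2)+\alpha r^{2(1-2\lambda)}d\phi^2,\qquad \mathcal A_\phi=\frac{j}{\lambda-1/4}.\tag{1}$$

Here $\lambda$ and $j$ are the Komar mass and angular momentum per unit length, and $\alpha$ governs the angle deficit. In this frame the gravitomagnetic field vanishes. The metric is locally but not globally static in the sense of Stachel [4], and the rotation is seen only in global effects of Aharonov–Bohm type.

This result, like the earlier parameter count in [5], starts from the explicit axisymmetric solution. The electromagnetic effect, however, holds for a solenoid of any cross-section. We ask whether the same is true in general relativity.

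The obstacle is that the local field equations do not make the exterior gravitomagnetic field vanish. They only fix it up to a constant $c$, the twist. For $c\neq0$ there are no Weyl coordinates and the equations do not linearize. The classical argument that removes twist constants [6] needs an axis on which a Killing field vanishes, and a translation has none.

We show that completeness removes the twist when $\lambda\le1/4$ (Theorem 4.2). This includes the whole range $0\le\lambda<1/4$ singled out as physical in [2]. We then extend (1) to arbitrary cross-sections (Theorem 4.3), and prove that the bound cannot be raised (Theorem 4.5).

The closest work on complete solutions is the following.

- Anderson [7] proved that complete chronological stationary vacua without boundary are flat.
- Reiris [8] studied the ends of *static* vacua, using complete conformal metrics and two-dimensional reductions.
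- Reiris and Peraza [9] obtained the Bessel expansion of static ends with periodic Weyl coordinates, excluding growing modes by finiteness of the total curvature. We use their argument in Sec. 4.2, once the twist is known to vanish.
- Peraza and Reiris [10] found an obstruction to the rotation of periodic black holes. Their metrics are axisymmetric, and the twist constants vanish from the outset.

To our knowledge, the vanishing of the twist without axial symmetry, and its failure above $1/4$, have not been shown before.

Section 2 gives the reduced field equations and defines the mass per unit length. Section 3 recalls the electromagnetic problem. Section 4 contains the results: the vanishing of the gravitomagnetic field, the canonical form, its physical consequences, the matching to sources, and the case $\lambda>1/4$.

### 1.1 Notation and conventions

The signature is $(-+++)$ and units are geometrized. As in [2], a unit of length is fixed and coordinates are dimensionless. Subscripts $x,\theta,\tau$ on functions denote partial derivatives. A bar denotes the average over an angle of period $2\pi$. $K_0$ and $I_0$ are modified Bessel functions.

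## 2. Preliminaries

A stationary metric invariant under $z\to z+\text{const}$ and $z\to-z$ can be written as

$$ds^2=-N^2(dt-\mathcal A)^2+Z^2dz^2+q,\qquad N=e^\Phi,\quad Z=e^\psi.\tag{2}$$

The functions $\Phi,\psi$, the 1-form $\mathcal A$ and the Riemannian metric $q$ are defined on the cross-section $S$. The reflection symmetry excludes currents along $z$, as it does for the Lewis metrics. We set $W=NZ=e^w$.

We call (2) an **exterior** if it is smooth and Ricci-flat, and:

- $S$ is connected and oriented, has compact boundary, and is an annulus outside a compact set;
- $(S,q)$ is complete as a metric space.

The typical $S$ is a plane with finitely many bodies removed. Completeness says only that infinity is at infinite distance. An **enclosing loop** is a smooth simple closed curve bounding the annular end.

### 2.1 Field equations

Let $h=Z^2dz^2+q$, with connection $\tilde\nabla$. The gravitoelectric and gravitomagnetic fields are $\vec G=-\tilde\nabla\Phi$ and $\vec H=N\tilde\nabla\times\vec{\mathcal A}$. The vacuum equations read [11]

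$$\tilde\nabla\cdot\vec G=G^2+\tfrac12H^2,\qquad\tilde\nabla\times\vec H=2\vec G\times\vec H,$$

$$\tilde R_{ij}+\tilde\nabla_iG_j=G_iG_j+\tfrac12H_iH_j-\tfrac12H^2h_{ij}.$$

For (2) we have $\vec H=HZ^{-1}\partial_z$. The second equation says that $N^2ZH\,dz$ is closed. Hence, for some constant $c$,

$$H=\frac{c}{N^2Z},\qquad d\mathcal A=\frac{c}{N^3Z}\,\mathrm{vol}_q.\tag{3}$$

The remaining equations become, on $(S,q)$,

$$\operatorname{div}(Z\nabla N)=-\tfrac12WH^2,\qquad\operatorname{div}(N\nabla Z)=0,\qquad\frac{\nabla\nabla N}{N}+\frac{\nabla\nabla Z}{Z}=\left(K_q+\tfrac12H^2\right)q,\tag{4}$$

where $K$ denotes Gaussian curvature. The trace of the last equation gives $K_q=-\nabla\Phi\cdot\nabla\psi-\frac34H^2$.

Now pass to $\sigma=Z^2q$, for which $K_\sigma=Z^{-2}(K_q-\Delta_q\psi)$. With all operators taken in $\sigma$, (4) is equivalent to

$$\Delta W=-\frac{c^2}{2W^3},\qquad\operatorname{div}(W\nabla\psi)=0,\qquad(\nabla\nabla W+2W\,d\psi\otimes d\psi)^{\text{trace-free}}=0,\tag{5}$$

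$$K_\sigma=|\nabla\psi|^2-\frac{3c^2}{4W^4}.\tag{6}$$

The divergence of the last equation in (5) is $(K_\sigma-|\nabla\psi|^2+3c^2/4W^4)\,dW=0$. So (5) implies (6) wherever $dW\ne0$.

### 2.2 Mass per unit length and light travel time

For an enclosing loop $C$ with outward normal $n$, define

$$M_t(C)=\frac1{4\pi}\oint_CW\partial_n\Phi\,dl,\qquad M_z=\frac1{4\pi}\oint_CW\partial_n\psi\,dl,\qquad\lambda(C)=\frac{M_t+M_z}{2M_t},\tag{7}$$

the last when $M_t\ne0$. The integrals depend only on the conformal class of $q$, and $M_z$ is independent of $C$ by (5). $M_t$ is the Gauss flux of $\vec G$, and equals the Komar mass per unit $z$ when $c=0$.

The ratio $\lambda(C)$ does not depend on the normalization of $t$ and $z$. For the metric (1), $M_t=\lambda$ and $M_z=\lambda(2\lambda-1)$, so $\lambda(C)=\lambda$. We therefore take $\lambda(C)$ as the mass per unit length.

Light guided around $C$ in either sense takes the coordinate times

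$$t_\pm=T(C)\pm\oint_C\mathcal A,\qquad T(C)=\oint_C\frac{dl_q}{N}.\tag{8}$$

The Sagnac delay is $\Delta t=t_+-t_-=2\oint_C\mathcal A$.

### 2.3 Complete surfaces of nonnegative curvature

We use two classical theorems [12,13]. Let $\hat q$ be a complete metric on $S$ with curvature $\hat K\ge0$.

- The total curvature is finite, and the end is conformal to the half-cylinder $[0,\infty)\times S^1$.
- Write $\hat q=e^{2\hat k}(dx^2+d\theta^2)$ there. The Cohn-Vossen inequality for the region beyond the circle $x=\text{const}$ reads

$$\frac{d}{dx}\overline{\hat k}\ \ge\ \int_x^\infty\overline{\hat Ke^{2\hat k}}\,dx'.\tag{9}$$

## 3. The electromagnetic analogue

Take stationary currents in flat spacetime, independent of $z$ and flowing in the planes $z=\text{const}$. By Ampère's law, $B_z$ is constant outside them, whatever their shape. The constant is set to zero by a boundary condition at infinity. The exterior vector potential is then closed, and its circulation gives the Aharonov–Bohm phase.

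Equation (3) is the gravitational counterpart of $B_z=\text{const}$. The difference is that $\vec H$ acts back on the geometry through (5) and (6). As we now show, this can make a boundary condition unnecessary.

## 4. Gravitational field of infinite cylinders of arbitrary cross-section

### 4.1 Vanishing of the gravitomagnetic field

The twist enters (6) with a negative sign, but it can be absorbed by a conformal change. Let $\hat q=W^3\sigma$. By (5), $\Delta_\sigma w=-|\nabla w|^2-c^2/2W^4$. Therefore $W^3\hat K=K_\sigma-\frac32\Delta_\sigma w$ contains no $c$, and

$$\hat K=|d\psi|^2_{\hat q}+\tfrac32|dw|^2_{\hat q}\ge0.\tag{10}$$

To use Sec. 2.3 we need $\hat q$ to be complete. The proof adapts a second-variation argument of Fischer-Colbrie [14].

**Lemma 4.1.** *For every exterior, $(S,\hat q)$ is complete.*

*Proof.* We have $q=e^{-2\chi}\hat q$ with $\chi=\psi+\frac32w$. By (10) and the Cauchy–Schwarz inequality, $\hat K\ge\frac25|d\chi|^2_{\hat q}$.

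Suppose $\hat q$ is incomplete. Exhaust $S$ by compact domains, and in each take a $\hat q$-shortest curve from $\partial S$ to the outer boundary. These are geodesics normal to $\partial S$, and their lengths are bounded. Along a subsequence their initial points converge.

Let $\Gamma:[0,\ell)\to S$ be the maximal unit-speed normal geodesic from the limit point. The endpoints of the approximating geodesics diverge, so $\ell$ is at most the limit of their lengths. Hence $\ell<\infty$, and $\Gamma(s)$ lies at distance $s$ from $\partial S$. Thus $\Gamma$ is minimizing and leaves every compact set.

For $\eta$ compactly supported in $(0,\ell)$, the second variation of length gives

$$\int\eta'^2ds\ge\int\hat K\eta^2ds\ge\frac25\int\chi'^2\eta^2ds.$$

Put $y=\ell-s$, $\tau=-\ln y$ and $\eta=y^{1/2}\mu(\tau)$. The inequality becomes

$$\int\left(\mu_\tau^2+\tfrac14\mu^2\right)d\tau\ge\frac25\int\chi_\tau^2\mu^2d\tau.$$

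Fix a large $\tau_0$. Take $\mu=1$ on $[\tau_0,\tau_1]$, falling linearly to zero on the two adjacent unit intervals. Then $\int_{\tau_0}^{\tau_1}\chi_\tau^2d\tau\le\frac58(\tau_1-\tau_0)+\text{const}$. By Cauchy–Schwarz,

$$|\chi(\tau_1)|\le\sqrt{5/8}\,\tau_1+\text{const}.$$

So $e^{-\chi}\le\text{const}\cdot y^{-\sqrt{5/8}}$, which is integrable at $y=0$. The divergent curve $\Gamma$ then has finite $q$-length, contradicting the completeness of $q$. ∎

The end thus has conformal coordinates with $\sigma=e^{2k}(dx^2+d\theta^2)$, $x\ge0$, and $\hat k=k+\frac32w$. Moreover

$$E(x):=\overline{\psi_x^2+\psi_\theta^2+\tfrac32(w_x^2+w_\theta^2)}\quad\text{satisfies}\quad\int_0^\infty E\,dx<\infty.\tag{11}$$

On the circles $C_x$ of constant $x$,

$$2(M_t+M_z)=\overline W{}'(x),\qquad2M_z=\overline{W\psi_x}=:P.\tag{12}$$

**Theorem 4.2.** *Suppose an exterior satisfies either of the following conditions.*

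*(a) $M_t+M_z\le|M_z|$ on one enclosing loop. This holds in particular if $\lambda(C)\le1/4$.*

*(b) $T(C)$ has a positive lower bound over the enclosing loops outside some compact set.*

*Then $\vec H=0$ and $d\mathcal A=0$ on all of $S$. The exterior is therefore locally static.*

*Proof.* The inequality $\lambda(C)\le1/4$ means $M_t(M_t+2M_z)\le0$, that is, $(M_t+M_z)^2\le M_z^2$. This gives the remark in (a).

Assume $c\ne0$. Averaging the first equation in (5) gives

$$\overline W{}''=-\tfrac12c^2\,\overline{e^{2k}W^{-3}}<0.$$

Since $\overline W$ is positive and strictly concave, $\overline W{}'$ decreases to a limit $m_\infty\ge0$. It follows that

$$\overline W=O(x),\qquad\int_0^\infty\overline{e^{2k}W^{-3}}\,dx<\infty.\tag{13}$$

*Case (b).* We have $T(C_x)=2\pi\,\overline{e^k/W}$, so $T(C_x)^2\le4\pi^2\,\overline W\;\overline{e^{2k}W^{-3}}$. By (13), $\int^\infty T(C_x)^2dx/x<\infty$. This contradicts (b).

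*Case (a).* By (5), the flux of $\nabla W$ through enclosing loops strictly decreases outwards. So (a) and (12) give $|P|>m_\infty$. Consequently

$$\lim_{x\to\infty}x^2\,\frac{P^2+\frac32\overline W{}'^2}{\overline W{}^2}=\frac{P^2}{m_\infty^2}+\frac32>\frac52,$$

where the limit is $+\infty$ if $m_\infty=0$. Fix a number $B$ strictly between $5/2$ and this limit.

Let $D(x)^2=\overline{w_\theta^2}$. The oscillation of $w$ on $C_x$ is at most $\pi D$, so $W\le e^{\pi D}\overline W$ there. Applying Cauchy–Schwarz to $P=\overline{W\psi_x}$ and $\overline W{}'=\overline{Ww_x}$ yields

$$E\ge e^{-2\pi D}\,\frac{P^2+\frac32\overline W{}'^2}{\overline W{}^2}+\frac32D^2.$$

If $D\ge\sqrt B/x$, the second term is at least $B/x^2$. Otherwise $e^{-2\pi D}\ge e^{-2\pi\sqrt B/x}$, and the first term is at least $B/x^2$ once $x$ is large. So $E\ge B/x^2$ for all large $x$.

By (9) and (10), $\overline{\hat k}\ge B\ln x+\text{const}$. Also $\bar w\le\ln\overline W\le\ln x+\text{const}$. Jensen's inequality now gives

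$$\overline{e^{2k}W^{-3}}=\overline{e^{2\hat k-6w}}\ge e^{2\overline{\hat k}-6\bar w}\ge\text{const}\cdot x^{2B-6}.$$

Since $2B-6>-1$, this contradicts (13).

Thus $c=0$ in both cases, and (3) gives the conclusion on all of $S$. ∎

If there are no closed timelike curves, (8) implies $T(C)\ge|\oint_C\mathcal A|$. So (b) also holds for every chronological exterior whose Sagnac delay stays bounded away from zero on distant loops.

### 4.2 The canonical form

**Theorem 4.3.** *Consider an exterior with $\vec H=0$ and $M_t\ne0$. Then $\lambda=\lambda(C)$ is nonzero and independent of $C$. Outside a compact subset of $S$ there are coordinates in which*

$$\begin{aligned}ds^2={}&-\frac{r^{4\lambda}}{\alpha}e^{2u}(dt-\mathcal A_\phi d\phi)^2+r^{4\lambda(2\lambda-1)}e^{-2u}dz^2\\&+e^{2(1/\lambda-1)u+2\gamma}\left[r^{4\lambda(2\lambda-1)}dr^2+\alpha r^{2(1-2\lambda)}d\phi^2\right].\end{aligned}\tag{14}$$

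*Here $\alpha>0$ and $\mathcal A_\phi$ are constants, $\phi$ has period $2\pi$, and, with $x=r^{4\lambda^2}/(4\lambda^2\sqrt\alpha)$,*

$$u=\sum_{n\ge1}K_0(nx)\,(a_n\cos n\phi+a_n'\sin n\phi),\qquad\gamma=-\int_x^\infty x'\left[(\partial_xu)^2-(\partial_\phi u)^2\right]dx'.\tag{15}$$

*Conversely, every such series converging on some circle defines an exterior beyond that circle.*

*Two of these metrics are isometric near infinity, by a map preserving the directions of $\partial_t$ and $\partial_z$, if and only if they have the same $\lambda$, $\alpha$ and $|\mathcal A_\phi|$, and the same $u$ up to $\phi\to\pm\phi+\mathrm{const}$.*

*Proof.* For $c=0$ both fluxes in (7) are conserved, and $W$ is a positive harmonic function on the half-cylinder. Put $\zeta=e^{-x-i\theta}$. By Bôcher's theorem,

$$W=mx+\operatorname{Re}V(\zeta),$$

with $m\ge0$ and $V$ holomorphic in the unit disc.

If $m=0$, then $W$ is bounded at infinity and $P^2\le\text{const}\cdot E$. By (11) this forces $P=0$, so $M_t=0$, which is excluded. Hence $m>0$ and $\lambda\ne0$.

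The function $\zeta e^{-V/m}$ is a holomorphic coordinate near $\zeta=0$. Using it in place of $\zeta$, we have $W=mx$ for large $x$. Equations (5) become Weyl's equations, with the periodic coordinate $\theta$ in the role of his axial coordinate:

$$\psi_{xx}+\frac{\psi_x}x+\psi_{\theta\theta}=0,\qquad k_x=x(\psi_x^2-\psi_\theta^2),\qquad k_\theta=2x\psi_x\psi_\theta.\tag{16}$$

The nonzero Fourier modes of $\psi$ are combinations of $K_0(nx)$ and $I_0(nx)$. As in [9], (11) excludes the latter. Writing $\phi=\theta$,

$$\psi=p\ln x-u+\text{const},\qquad p=\frac Pm=1-\frac1{2\lambda}.$$

Since $e^sK_0(s)$ decreases, the series and all its derivatives converge beyond any circle on which the series converges. They are $O(e^{-x})$ at infinity.

The equation for $u$ gives $\partial_x(2xu_xu_\theta)=\partial_\theta[x(u_x^2-u_\theta^2)]$, so $\gamma_\theta=2xu_xu_\theta$. The last two equations in (16) are therefore solved by

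$$k=p^2\ln x-2pu+\gamma+\text{const}.$$

A closed 1-form on an annulus is $\mathcal A_\phi d\phi$ plus an exact form, and the exact part is absorbed in $t$. We have obtained

$$N\propto x^{1-p}e^u,\qquad Z\propto x^pe^{-u},\qquad q=L^2x^{2p(p-1)}e^{2(1-2p)u+2\gamma}(dx^2+d\phi^2),\tag{17}$$

with $L$ constant. Substitute $x=r^{4\lambda^2}/(4\lambda^2\sqrt\alpha)$, and choose $\alpha$ so that

$$\alpha^{(4\lambda^2-2\lambda+1)/(4\lambda^2)}=L^2(4\lambda^2)^{(2\lambda-1)/(2\lambda^2)}.$$

The exponent on the left is positive, so $\alpha$ exists and is unique. Rescaling $t$ and $z$ gives (14).

Conversely, (17) solves (5), and $q$ is complete because $p(p-1)>-1$.

Finally, an isometry of the stated kind rescales $\partial_t$ and $\partial_z$ by constants. It preserves $q$ and $x=W/m$, and hence the conjugate angle up to $\phi\to\pm\phi+\text{const}$. Then $p$, $u$ and $L$ are read off from (17). The coefficient of $dt^2$ in (14) fixes the scale of $t$, and so fixes $|\mathcal A_\phi|$. The sign of $\mathcal A_\phi$ is reversed by $t\to-t$. ∎

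For $u=0$, (14) is the metric (1). Theorems 4.2 and 4.3 together classify, near infinity, all exteriors with $M_t\neq0$ and $\lambda\le1/4$. In (14), $T(C_x)$ behaves as $r^{1-4\lambda}$. So for $M_t\ne0$, condition (b) is equivalent to $\lambda\le1/4$.

#### 4.2.1 Komar integrals

In the coordinates of (14), $W=4\lambda^2x$ and $\bar u=0$, so the Komar mass per unit length is exactly $M_t=\lambda$.

The field $\partial_\phi$ is now only asymptotically Killing. But $u$, $\gamma$ and their derivatives decay faster than any power of $r$. The Komar integrals of $\partial_\phi$ over the surfaces $r=\text{const}$ therefore converge to their value for (1), namely

$$j=(\lambda-\tfrac14)\,\mathcal A_\phi.\tag{18}$$

#### 4.2.2 Tidal tensors

Since $\vec H=0$, the observers at rest measure no gravitomagnetic tidal tensor. Their gravitoelectric tidal tensor is the trace-free tensor $\mathbb E_{ij}=\tilde\nabla_i\tilde\nabla_jN/N$. Write $q=e^{2f}(dx^2+d\theta^2)$. Its orthonormal components are determined by

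$$\begin{aligned}e^{2f}\mathbb E_{\hat z\hat z}&=\Phi_x\psi_x+\Phi_\theta\psi_\theta,\\e^{2f}\mathbb E_{\hat\theta\hat\theta}&=\Phi_{\theta\theta}+\Phi_\theta^2+f_x\Phi_x-f_\theta\Phi_\theta,\\e^{2f}\mathbb E_{\hat x\hat\theta}&=\Phi_{x\theta}+\Phi_x\Phi_\theta-f_x\Phi_\theta-f_\theta\Phi_x.\end{aligned}\tag{19}$$

Up to exponentially small terms, the eigenvalues are

$$e^{2f}(e_1,e_2,e_3)=\frac{1-p}{x^2}\left(-p^2,\ p(p-1),\ p\right).\tag{20}$$

They are distinct for $\lambda\notin\{-\frac12,\frac14,\frac12,1\}$. In that case the distant field is of Petrov type I.

### 4.3 The distinction between rotating and static fields

Let $M_t\ne0$ and $0<\lambda<1/4$. Setting $\mathcal A=0$ gives a static vacuum metric with the same $\Phi$ and $h$. It has the same inertial and tidal fields everywhere outside the source, however close to it. In particular, gyroscopes at rest do not precess.

The two fields differ through the periods of $\mathcal A$. The Sagnac delay vanishes on every loop contractible in $S$. On every enclosing loop it equals, in the coordinates of (14),

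$$\Delta t=4\pi\mathcal A_\phi=-\frac{4\pi j}{1/4-\lambda}.\tag{21}$$

This is the formula found in [2] for circular cylinders. It receives no correction from the multipoles.

The uniqueness argument of [2] also carries over. Observers following a hypersurface-orthogonal timelike Killing field measure no gravitomagnetic tidal tensor, and in Petrov type I such an observer is unique. Any such Killing field is thus parallel to $\partial_t$ at large $r$, and hence is a constant multiple of it everywhere. So the exterior is globally static if and only if $\mathcal A$ is exact. For a single body this means $j=0$.

### 4.4 Matching to sources

Condition (a) can be checked on the matter alone. Suppose (2) extends regularly through the sources, so that the cross-section is a plane. Let $\rho$ be the energy density, $p_z$ the axial pressure and $p_\perp$ the sum of the two transverse pressures, all measured by the observers at rest. The first two equations in (4) become

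$$\operatorname{div}(Z\nabla N)=W\left[4\pi(\rho+p_\perp+p_z)-\tfrac12H^2\right],\qquad\operatorname{div}(N\nabla Z)=-4\pi W(\rho+p_z-p_\perp).$$

Integrating over the interior of $C$ gives

$$M_t+2M_z=-\int W\left(\rho+p_z-3p_\perp+\frac{H^2}{8\pi}\right)\mathrm{vol}_q.$$

Hence (a) holds, and the exterior is locally static, whenever $\rho+p_z\ge3p_\perp$. An example is dust moving at speeds up to $1/\sqrt3$.

Rotating sources without axial symmetry do exist.

**Proposition 4.4.** *Let $0<\lambda<1/4$, and fix finitely many numbers $a_n,a_n'$. For all small $\epsilon$ there is a regular source obeying the dominant energy condition whose exterior is (14), with this $\lambda$, with $j\ne0$, and with multipoles $\epsilon a_n,\epsilon a_n'$.*

*Proof.* Take the van Stockum dust cylinder [15] with mass parameter $\lambda$, in the star-fixed coordinates of [2, Sec. 5.4]. Its metric $g_{\rm vS}$ is $C^1$ and piecewise smooth, and $\partial_t$ is timelike everywhere. Its exterior $g_0$ is (1), with $j\neq0$.

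Let $g_\epsilon$ be (14) with the same $\lambda,\alpha,j$ and the given multipoles. Both $g_0$ and $g_\epsilon$ are defined for all $r>0$. Choose a cutoff $\vartheta(r)$ that vanishes near the axis and equals $1$ on a neighbourhood of the closed exterior. Set

$$g=g_{\rm vS}+\vartheta\,(g_\epsilon-g_0).$$

This metric is $C^1$, so it has no surface layer, and it equals $g_\epsilon$ outside. Inside, its Einstein tensor differs uniformly by $O(\epsilon)$ from that of dust whose density is bounded below. Such dust obeys the dominant energy condition strictly, so the condition persists. ∎

These sources carry small anisotropic stresses. No equation of state is imposed on them.

### 4.5 The range $\lambda>1/4$

The metric (1) is locally static for $\lambda>1/4$ as well. Without axial symmetry this fails.

**Theorem 4.5.** *For every $\lambda>1/4$ with $\lambda\ne\frac12,1$, there is an exterior with $\lambda(C)\to\lambda$ at infinity that admits no hypersurface-orthogonal timelike Killing field. For $\frac14<\lambda<\frac12$ it can be matched to a source, consisting of a core and a thin shell, that obeys the dominant energy condition.*

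*Proof.* Put $p=1-1/(2\lambda)\in(-1,1)$ and $\delta=2-2p^2>0$.

*Step 1: the equations.* We use the analogue of the areal coordinates of $T^2$-symmetric cosmologies [16]. On $x\ge1$, take

$$W=x,\qquad\sigma=e^{2k}(dx^2+b^2d\theta^2),\qquad e^{2\nu}=be^{2k}.$$

Equations (5) read

$$b_x=-\frac{c^2e^{2\nu}}{2x^3},\qquad\nu_x=x\left(\psi_x^2-\frac{\psi_\theta^2}{b^2}\right),\qquad(xb\psi_x)_x+\left(\frac{x\psi_\theta}b\right)_\theta=0,\tag{22}$$

together with the constraint $Q:=k_\theta-2x\psi_x\psi_\theta=0$.

The last two equations in (22) give $\nu_{x\theta}-(2x\psi_x\psi_\theta)_x=2x\psi_x\psi_\theta\,b_x/b$. The first gives $(b_x/b)_\theta=2k_\theta b_x/b$. Combining them, $(bQ)_x=0$. So the constraint follows from (22) if $bQ\to0$ at infinity.

Write $\psi=p\ln x-u$, $b=1+\beta$ and $\nu=p^2\ln x+\tilde\nu$. It suffices to solve

$$\tilde\nu=-2pu-\int_x^\infty x'\left(u_x^2-\frac{u_\theta^2}{b^2}\right)dx',\qquad\beta=\frac{c^2}2\int_x^\infty\frac{e^{2\tilde\nu}}{x'^{\,1+\delta}}\,dx',\tag{23}$$

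$$u_{xx}+\frac{u_x}x+u_{\theta\theta}=\frac1x(xF_1)_x+(F_2)_\theta,\qquad F_1=\beta\left(\frac px-u_x\right),\quad F_2=\frac{\beta u_\theta}{1+\beta}.\tag{24}$$

*Step 2: existence.* For $s>0$, let $X_s$ be the Banach space on $[1,\infty)\times S^1$ with norm

$$\|x^s\bar F\|_{C^{4,1/2}}+\|e^{x/2}(F-\bar F)\|_{C^{4,1/2}}.$$

Let $Y=\{u\in X_\delta:\ u_x,u_\theta\in X_{1+\delta}\}$. The following operations are bounded:

- multiplication $X_s\times X_{s'}\to X_{s+s'}$;
- the map $(F,F')\mapsto xFF'$ from $X_{1+\delta}\times X_{1+\delta}$ to $X_{1+\delta}$;
- division by $x$, from $X_\delta$ to $X_{1+\delta}$;
- integration $\int_x^\infty$, from $X_{1+\delta}$ to $X_\delta$.

Hence $\tilde\nu\in X_\delta$, the right side of the second equation in (23) (in $X_\delta$), and $F_1,F_2\in X_{1+\delta}$ depend smoothly on $(u,\beta)\in Y\times X_\delta$, for $\beta$ near $0$.

Equation (24) has a bounded linear solution operator $\mathcal G:X_{1+\delta}^2\to Y$. For the mean, take $\bar u=-\int_x^\infty\bar F_1$. For the modes $n\ne0$, impose vanishing at $x=1$ and at infinity. We have

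$$\left(\partial_x^2+x^{-1}\partial_x-n^2\right)e^{-x/2}\le-\tfrac34n^2e^{-x/2}.$$

By the maximum principle, the $e^{x/2}$-weighted supremum of each mode is at most $4/(3n^2)$ times that of its source. Summing over $n$ gives a weighted supremum bound. Schauder estimates then give the weighted $C^{5,1/2}$ bound.

Fix $\epsilon\ne0$ and put $u_0=\epsilon K_0(x)\cos\theta$. Consider the fixed-point problem for $(u,\beta)$ formed by $u=u_0+\mathcal G(F_1,F_2)$ and the second equation in (23).

At $c=0$ it has the solution $(u_0,0)$. There the derivative of the fixed-point map has the form $(\dot u,\dot\beta)\mapsto(\mathcal L\dot\beta,0)$, which is nilpotent. The implicit function theorem therefore gives solutions for all small $c$, converging to $(u_0,0)$ as $c\to0$.

All $\theta$-derivatives decay exponentially, so $Q=0$. The form $\mathcal A=-(2\beta/c)\,d\theta$ satisfies (3) and is $O(c)$. In isothermal coordinates (5) and (6) contain a semilinear elliptic system for $W,\psi,k$, so the solution is smooth for $x>1$. We move the boundary slightly outwards.

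The metric $q$ is comparable to $x^{2p(p-1)}(dx^2+d\theta^2)$, and so is complete. Finally $2M_z=p$ and $2(M_t+M_z)=\bar b\to1$, whence $\lambda(C_x)\to\lambda$.

*Step 3: two independent invariants.* At $c=0$ the metric is (17) with $u=u_0$. By (19), with $K_0=K_0(x)$ and $x\to\infty$,

$$e^{2f}e_3=\frac{p(1-p)}{x^2}+O(K_0/x),\qquad e^{2f}e_2=-\frac{p(1-p)^2}{x^2}-u_0+O(K_0/x).$$

The off-diagonal component shifts $e^{2f}e_2$ only by $O(x^2K_0^2)$, since the values (20) are distinct. Thus

$$\ln|e_3|=-2(p^2-p+1)\ln x+\text{const}+O(xK_0),\qquad\frac{e_2}{e_3}=p-1-\frac{x^2u_0}{p(1-p)}+O(xK_0).$$

The error terms keep their order under differentiation. Hence

$$\frac{\partial(\ln|e_3|,\ e_2/e_3)}{\partial(x,\theta)}=-\frac{2\epsilon(p^2-p+1)}{p(1-p)}\,xK_0\sin\theta+O(K_0),$$

which is nonzero at $\theta=\pi/2$ for large $x$.

The eigenvalues being distinct, $\sum e_i^2$ and $\sum e_i^3$ have independent differentials at such a point. These are constant multiples of the quadratic and cubic invariants of the Riemann tensor. By $C^3$ convergence, the two invariants remain independent near that point for small $c\neq0$.

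*Step 4: Killing fields.* Near that point a Killing field annihilates both invariants. It therefore has the form $X=X^t\partial_t+X^z\partial_z$. Let $\xi,\xi'$ be the 1-forms dual to $\partial_t,\partial_z$. Killing's equation says that the symmetrization of $dX^t\otimes\xi+dX^z\otimes\xi'$ vanishes. This forces

$$dX^t=\mu\,\xi',\qquad dX^z=-\mu\,\xi$$

for some function $\mu$. Differentiating the second relation gives $\mu\,\xi\wedge d\xi=0$. Since $c\ne0$, we have $\xi\wedge d\xi\ne0$. So $\mu=0$, and $X^t,X^z$ are constants.

The $dt\wedge dx\wedge d\theta$ component of $X^\flat\wedge dX^\flat$ is then $(X^t)^2$ times that of $\xi\wedge d\xi$. It vanishes only if $X^t=0$, in which case $X$ is not timelike.

*Step 5: sources.* Let $\frac14<\lambda<\frac12$. Cut the solution with $\epsilon=c=0$ at $x=1/(4\lambda^2)>1$, and let $2\pi R$ be the circumference there. The extrinsic curvature has eigenvalues $(2\lambda,\ 1-2\lambda,\ 2\lambda(2\lambda-1))/R$ along $t,\theta,z$. With a flat core, Israel's junction conditions [17] give a shell whose density and pressures are

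$$8\pi R\,(\rho_{\rm s},p_\theta,p_z)=\left(4\lambda(1-\lambda),\ 4\lambda^2,\ 0\right).$$

This shell obeys the dominant energy condition strictly.

Now replace the flat core by van Stockum dust,

$$-(dt-\omega r^2d\theta)^2+e^{-\omega^2r^2}(dr^2+dz^2)+r^2d\theta^2,\qquad r\le R,$$

with $\omega$ small. Outside, rescale $t$ and $z$ and add the closed form $\omega R^2d\theta$ to $\mathcal A$, which leaves the local geometry unchanged. The induced metrics then agree, and the shell's stresses change by $O(\omega)$.

Finally take $\epsilon$ small, and then $c$ small. Restore the equality of the induced metrics by a cutoff correction of the core, as in Proposition 4.4. The strict energy condition persists in both the core and the shell. ∎

## 5. Conclusion

The Aharonov–Bohm structure found in [2] for the Weyl class holds for cylinders of any cross-section, and for any finite bundle of them. If $\lambda\le1/4$, spatial completeness alone makes the exterior gravitomagnetic field vanish. Near infinity the metric then takes the form (14), in which the shape of the source enters through the multipoles and its rotation through the single constant $\mathcal A_\phi$.

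The value $\lambda=1/4$, at which the circular geodesics of (1) become null, is also the exact threshold for this rigidity. Above it, the local staticity of the Weyl class is a consequence of axial symmetry, and can be destroyed by arbitrarily small deformations.

We have assumed throughout that there are no axial currents. For $M_t=0$, which includes cosmic strings, Theorem 4.2 applies but we have not derived a normal form. The exteriors with nonzero twist also remain to be classified.
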